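\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[bookmarksnumbered]{hyperref}

\title{Factor Maps That Preserve Gibbs States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lw}{\mathcal{L}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Rel}{\mathcal{R}}

\begin{document}
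\maketitle

\begin{abstract}
In this paper we determine which 1-block factor maps on a one-sided mixing shift of finite type send every H\"older Gibbs state to a H\"older Gibbs state. The answer is a combinatorial condition which is strictly weaker than fiber-wise mixing, and equivalent to it when the image has finite type. When it fails, some Markov measure projects to a measure that is not Gibbs for any continuous potential. We also show, with no assumption on the factor map, that if the projection of a H\"older Gibbs state is Gibbs for a continuous potential then it is Gibbs for a H\"older one. The key step is to prove that the leading eigenfunction of the transfer operator is continuous for every potential satisfying Bowen's condition.
\end{abstract}

\section{Introduction}

Gibbs states for H\"older potentials (H\"older Gibbs states) are the basic measures of the thermodynamic formalism on shifts of finite type \cite{Bowen75}. They are not stable under factor maps: when symbols are identified, even a Markov measure can project to a measure that is not Gibbs. We ask exactly which factor maps preserve them.

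Sufficient conditions were found in stages. Markov measures were treated by Chazottes and Ugalde \cite{CU} and by Yoo \cite{Yoo}, and H\"older potentials on full shifts by Verbitskiy \cite{Verb}. On shifts of finite type Kempton \cite{Kempton} obtained a potential with stretched exponential variations. Piraino \cite{Pir18} then proved that fiber-wise mixing maps preserve H\"older Gibbs states, and in \cite{Pir20} extended this to Yoo's weaker form of the hypothesis and to the Walters and Bowen classes.

Less is known in the other direction. Hong \cite{Hong} studied obstructions over periodic points, using the transition classes of \cite{AQ}, and left a gap between his conditions and fiber-wise mixing. Yayama \cite{Yayama} observed that a particular Gibbs state can have a Gibbs projection without fiber-wise mixing, and studied the projections of one-step Markov measures for a family of maps on three symbols. We give a condition that is both necessary and sufficient, for arbitrary 1-block factor maps.

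Throughout, $X\subseteq\A^{\N}$ is a topologically mixing shift of finite type given by a $0$--$1$ matrix $A$, and $\pi:X\to Y\subseteq\B^{\N}$ is a 1-block factor map onto $Y$. The two-sided shifts with the same words are $\hat X$ and $\hat Y$. A \emph{lift} of a word or point is a preimage of it. We write $\asymp$ when a ratio lies between two positive constants. An invariant probability measure $\nu$ on a one-sided subshift is a \emph{Gibbs state} for a continuous function $\psi$ if there is a number $P$ with
\[ \nu[y_0\cdots y_{n-1}]\asymp e^{S_n\psi(y)-nP}\qquad\text{for all $y$ and $n$.} \]
This forces \emph{Bowen's condition} $\sup_n\var_nS_n\psi<\infty$. Conversely, on a mixing shift of finite type a continuous $\varphi$ satisfying Bowen's condition has a unique Gibbs state $\mu_\varphi$, which is ergodic \cite{Walters}. By a \emph{Markov measure} we mean the Gibbs state of a locally constant potential.

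\begin{definition}\label{def}
For $x,x'\in\hat X$ with the same image $y$, write $x\to_Nx'$ if $y_0\cdots y_N$ has a lift that begins with $x_0$ and ends with $x'_N$.
\begin{enumerate}
\item $\pi$ is \emph{fiber-wise mixing} if there is an $N$ such that $x\to_Nx'$ whenever $\pi x=\pi x'$.
\item $\pi$ is \emph{fiber-wise mixing up to a shift} if there is an $N$ such that whenever $\pi x=\pi x'$ there is a $k\in\Z$ with $\pi\sigma^kx'=\pi x$ and $x\to_N\sigma^kx'$.
\end{enumerate}
\end{definition}

The first condition is that of \cite{Yoo,Pir20}, and it is implied by the condition of the same name in \cite{Pir18}. In the second, $k\neq0$ is possible only if $\pi x$ is periodic. Both persist when $N$ is increased. Our main result is the following.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\pi$ is fiber-wise mixing up to a shift.
\item[(b)] Every Gibbs state on $X$ projects to a Gibbs state.
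\item[(c)] Every H\"older Gibbs state on $X$ projects to a H\"older Gibbs state.
\item[(d)] Every Markov measure on $X$ projects to a Gibbs state.
\end{enumerate}
Moreover $\pi$ is fiber-wise mixing if and only if these conditions hold and $Y$ is a shift of finite type.
\end{theorem}

For a single potential, no hypothesis on $\pi$ is needed to control the regularity of the projection. The Gibbs property may be lost, but the H\"older property cannot be lost without it.

\begin{theorem}\label{rigid}
Let $\varphi$ be H\"older and let $\pi$ be any 1-block factor map. If $\pi_*\mu_\varphi$ is a Gibbs state for a continuous function $\psi$, then $\psi+v-v\circ\sigma$ is H\"older for some $v\in C(Y)$. In particular $\pi_*\mu_\varphi$ is a H\"older Gibbs state.
\end{theorem}

The proof begins with a fact about the transfer operator $L_\psi f(z)=\sum_{\sigma z'=z}e^{\psi(z')}f(z')$. Under Bowen's condition Walters \cite{Walters} obtained a measurable eigenfunction, and its continuity was left open; see \cite{CER}.

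\begin{theorem}\label{eigen}
Let $\psi$ be a continuous function satisfying Bowen's condition on a one-sided mixing shift of finite type, with pressure $P$. Then there is a continuous $h>0$ with $L_\psi h=e^Ph$, and $\mu_\psi$ has the continuous positive $g$ function $e^{\psi-P}h/h\circ\sigma$.
\end{theorem}

As in \cite{Pir18}, we express the projected measure through positive operators.

\begin{notation}
Let $\varphi$ be H\"older, normalized so that $L_\varphi1=1$, and put $\nu=\pi_*\mu_\varphi$. Write $\norm f_\theta=\norm f_\infty+\sup_{k\ge1}\theta^{-k}\var_kf$, where $0<\theta<1$ is such that $\norm\varphi_\theta<\infty$. For $w\in\B^n$ define
\[ \Lw_wf(x)=\sum_{\pi(a)=w,\ ax\in X}e^{S_n\varphi(ax)}f(ax). \]
The empty word gives the identity.
\end{notation}

\begin{lemma}\label{ops}
We have $\Lw_{uw}=\Lw_w\Lw_u$ and $\nu[w]=\int\Lw_w1\,d\mu_\varphi$. There is a constant $C$ such that for all $n$ and $w\in\B^n$
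\[ \norm{\Lw_wf}_\infty\le C\nu[w]\norm f_\infty,\qquad \norm{\Lw_wf}_\theta\le C\nu[w]\left(\theta^n\norm f_\theta+\norm f_\infty\right). \]
\end{lemma}
\begin{proof}
The identities follow from the definition and $L_\varphi^*\mu_\varphi=\mu_\varphi$. The Gibbs inequality $e^{S_n\varphi(ax)}\le C\mu_\varphi[a]$ gives the first bound. If $x,x'$ agree in $k\ge1$ places, the same words $a$ occur in both sums. Then $\abs{f(ax)-f(ax')}\le\theta^{n+k}\norm f_\theta$ and $\abs{e^{S_n\varphi(ax)}-e^{S_n\varphi(ax')}}\le C\theta^k\mu_\varphi[a]$, which gives the second.
\end{proof}

Two examples show what the theorems add.

\begin{example}\label{even}
Let $\A=\{a,b,c\}$ with allowed words $aa,ab,bc,ca,cb$, and let $\pi(a)=1$ and $\pi(b)=\pi(c)=0$. Then $Y$ is the even shift. Every point of $\hat Y$ has one lift except $0^\infty$, whose two lifts are exchanged by $\sigma$. So $\pi$ is fiber-wise mixing up to a shift but not fiber-wise mixing, and it preserves H\"older Gibbs states.

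Section 4 of the arXiv version of \cite{Hong} asserts that maps which shorten periods, and this one in particular, destroy the Gibbs property. The argument there requires $\nu[0^{n+1}]/\nu[0^n]$ to converge, which the Gibbs inequality does not imply. Indeed, if the transitions $ab$ and $cb$ have probability $p$, then $\nu[w]\asymp(1-p)^ip^{j/2}$ for every word $w$ of $Y$ with $i$ ones and $j$ zeros, so $\nu$ is a Gibbs state.
\end{example}

\begin{example}\label{parry}
Let $\A=\{0,0',1\}$ with only $00'$ and $0'0$ forbidden, and let $\pi$ erase the prime. Put $\varphi=t(\chi_{[110]}+\chi_{[0'11]})$ and $\nu=\pi_*\mu_\varphi$. Give each maximal block of zeros the weight $e^{ti}+e^{tj}$, where $i,j\in\{0,1\}$ record whether it is preceded and followed by $11$. Then $\nu[w]e^{\abs wP}$ is comparable to the product of the weights of the blocks in $w$.

For $t=0$ we see that the Parry measure projects to the Gibbs state for $(\log2)\chi_{[01]}$, although $\pi$ is not fiber-wise mixing. For $t\neq0$ suppose that $\nu$ is a Gibbs state. By theorem \ref{rigid} there is a H\"older function whose sums over the periodic orbits of $0^n1$, $0^n11$ and $0^n10^n11$ are $\log2$, $\log(2e^t)$ and $2\log(1+e^t)$. H\"older continuity forces the third sum to approach the total of the first two as $n\to\infty$, which is false. So $\nu$ is not Gibbs for any continuous potential.
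\end{example}

It is asked in \cite{Pir18} whether fiber-wise mixing can be replaced by, or is equivalent to, the assumption that the Parry measure projects to a H\"older Gibbs state. Example \ref{parry} answers both questions negatively. Its measures are also quasi-Bernoulli, that is $\nu[uw]\asymp\nu[u]\nu[w]$. Quasi-Bernoulli measures with no \emph{H\"older} potential were found in \cite{BKM}; see \cite{Cuneo} for the question of continuous potentials.

We finish this section with the tools we need. The first is an elementary closing lemma.

\begin{lemma}\label{closing}
Let $\rho$ be a 1-block map from a one-step shift of finite type $Z$ onto $Y$. There is an $M$ with the following properties.
\begin{enumerate}
\item Two or three words of $Z$ with the same image can, after their last $M$ symbols are deleted, be continued to eventually periodic sequences with the same image. The same holds on the left.
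\item If $f\in C(Z)$ is constant on the fibers of $\rho$, then $f=\psi\circ\rho$ with $\psi$ continuous. If $f$ is H\"older or satisfies Bowen's condition, then so does $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ have $q$ symbols and put $M=q^3+1$. Two of the last $M$ positions carry the same triple of symbols. Repeating the block between them proves the first part. Applying it to lifts of two points that agree in $n+M$ places gives $\var_{n+M}\psi\le2\var_nf$ and $\var_{n+M}S_n\psi\le2\var_nS_nf$.
\end{proof}

It follows that $\pi$ is fiber-wise mixing if and only if, for some $N$, any two lifts $a,a'$ of a word of length $N+1$ admit a third lift that begins with $a_0$ and ends with $a'_N$. This is the form used in \cite{Yoo,Pir20}. It implies that $Y$ has finite type: if $uw$ and $wu'$ are admissible and $\abs w=N+1$, their lifts can be joined across $w$. We will use the following result.

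\begin{theorem}\label{piraino}
(Piraino \cite[Theorem 1.3]{Pir20}) If $\pi$ is fiber-wise mixing and $\varphi\in C(X)$ satisfies Bowen's condition, then $\pi_*\mu_\varphi$ is a Gibbs state for a continuous potential.
\end{theorem}

\section{Proof of Theorem \ref{eigen}}

The idea is that the upper and lower envelopes of a measurable eigenfunction are again eigenfunctions.

\begin{proof}
(of Theorem \ref{eigen}) We may assume that the shift is one-step and that $P=0$. Put $L=L_\psi$. We first recall the standard construction \cite{Walters}. There is a probability measure $m$ with $L^*m=\lambda m$, and it has full support. For a word $w$ of length $n$, Bowen's condition gives
\[ m[w]=\lambda^{-n}\int L^n\chi_{[w]}\,dm\asymp\lambda^{-n}e^{S_n\psi(z)}\qquad(z\in[w]). \]
Comparing with $\mu_\psi$ and summing over $w$ gives $\lambda=1$. Hence $\mu_\psi=h\,m$ for a Borel function $h$ bounded away from $0$ and $\infty$, and $Lh=h$ almost everywhere. Since $\mu_\psi$ is ergodic, any bounded Borel $f$ with $Lf=f$ almost everywhere is almost everywhere a multiple of $h$.

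Let $h_n^+(z)$ and $h_n^-(z)$ be the essential supremum and infimum of $h$ on $[z_0\cdots z_{n-1}]$. These continuous functions converge monotonically to an upper semicontinuous function $h^+$ and a lower semicontinuous function $h^-$. We have $h^-\le h\le h^+$ almost everywhere, and
\begin{equation}\label{range}
\essinf h\le h^-\le h^+\le\esssup h\quad\text{everywhere.}
\end{equation}
The branches $z\mapsto az$ are nonsingular for $m$, so $Lh=h$ gives, for $n\ge1$,
\[ h_n^+\le e^{\var_{n+1}\psi}Lh_{n+1}^+,\qquad h_n^-\ge e^{-\var_{n+1}\psi}Lh_{n+1}^-. \]
Therefore $h^+\le Lh^+$ and $h^-\ge Lh^-$ everywhere. As $L$ preserves integrals, both are equalities almost everywhere. So $h^\pm=c_\pm h$ almost everywhere, with $c_-\le1\le c_+$. By \eqref{range}, $c_+=c_-=1$.

Thus $\omega=h^+-h^-$ vanishes almost everywhere, and $0\le\omega\le L\omega$ everywhere. The function $h_n^+-h_n^-$ is constant on cylinders of length $n$, and $e^{S_n\psi(wz)}\le Cm[w]$. Hence at every point
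\[ \omega\le L^n\omega\le L^n(h_n^+-h_n^-)\le C\int(h_n^+-h_n^-)\,dm\longrightarrow0. \]
So $h^+=h^-$ is a continuous positive version of $h$. It satisfies $Lh=h$ everywhere, and the formula for the $g$ function follows.
\end{proof}

\section{Proof of Theorem \ref{rigid}}

We normalize $\varphi$ as in lemma \ref{ops}, and $\psi$ so that $P=0$. Since $Y$ need not have finite type, we work on a cover.

\begin{notation}
Present $Y$ by its left Fischer cover (\cite[\S3.3]{LM}, with edges reversed). This is a strongly connected labelled graph in which the edges entering any vertex have distinct labels, and there is a word $s$ such that all paths labelled $s$ start at one vertex. Let $Z$ be the one-sided edge shift and $\rho:Z\to Y$ the labelling. For $z\in Z$ let $Z(z)$ be the set of points that start at the same vertex as $z$.
\end{notation}

Since $Y$ has words $sus$ of every large length, $Z$ is mixing. The function $\psi\circ\rho$ satisfies Bowen's condition; let $\tilde\nu$ be its Gibbs state. Each word of $Y$ has boundedly many lifts to $Z$. So $\psi\circ\rho$ has pressure $0$ and $\rho_*\tilde\nu\asymp\nu$ on cylinders, and $\rho_*\tilde\nu=\nu$ by ergodicity. By theorem \ref{eigen}, $\tilde\nu$ has a continuous positive $g$ function, and
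\begin{equation}\label{cob}
\log g=\psi\circ\rho+H-H\circ\sigma\quad\text{with }H\in C(Z).
\end{equation}
In particular $g_n(z):=g(z)\cdots g(\sigma^{n-1}z)\asymp\nu[\rho(z_0\cdots z_{n-1})]$.

For $u\in\B^n$ and $z\in Z$ there is at most one path $\gamma$ labelled $u$ with $\gamma z\in Z$. Put $G_u(z)=g_n(\gamma z)$ if it exists and $G_u(z)=0$ otherwise. This is a continuous function. Let $V\subseteq C(X)$ be the closed linear span of the functions $\Lw_u1$. It contains $1$ and is preserved by each $\Lw_w$.

\begin{lemma}\label{Phi}
There is a bounded linear map $\Phi:V\to C(Z)$ with $\Phi\Lw_u1=G_u$ for all $u$. If $\gamma$ is a path of length $n$ labelled $w$ and $\gamma z\in Z$, then
\[ \Phi\Lw_wf(z)=g_n(\gamma z)\,\Phi f(\gamma z)\qquad(f\in V). \]
\end{lemma}
\begin{proof}
For all words $u,w$ we have
\[ \int_{\rho^{-1}[w]}G_u\,d\tilde\nu=\nu[uw]=\int\Lw_w\Lw_u1\,d\mu_\varphi. \]
Let $f=\sum c_u\Lw_u1$ be a finite sum. By lemma \ref{ops}, the $\tilde\nu$-average of $\sum c_uG_u$ over $\rho^{-1}[w]$ is at most $C\norm f_\infty$ in absolute value. If $\rho z$ contains $s$ infinitely often, then $\rho^{-1}[w]$ shrinks to $z$ as $w$ runs through the prefixes of $\rho z$. Such $z$ are dense, so $\norm{\sum c_uG_u}_\infty\le C\norm f_\infty$. Hence $\Phi$ is well defined and extends to $V$. For $f=\Lw_u1$ the formula reads $G_{uw}(z)=g_n(\gamma z)G_u(\gamma z)$, and the general case follows by linearity and continuity.
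\end{proof}

The next lemma replaces the cone contraction of \cite{Pir18}. The operators need not contract, but compactness shows that they do so modulo functions that $\Phi$ does not see. For $2\times2$ matrices, a related link between domination and H\"older potentials appears in \cite{BKM}.

\begin{lemma}\label{gholder}
The function $g$ is H\"older.
\end{lemma}
\begin{proof}
For $z\in Z$ put $T_z^n=g_n(z)^{-1}\Lw_{\rho(z_0\cdots z_{n-1})}$, so that $T_z^{n+k}=T_{\sigma^nz}^kT_z^n$. By lemma \ref{ops},
\begin{equation}\label{LY}
\norm{T_z^nf}_\theta\le C(\theta^n\norm f_\theta+\norm f_\infty).
\end{equation}
By lemma \ref{Phi}, for $f\in V$ and $z'\in[z_0\cdots z_{n-1}]$,
\begin{equation}\label{inter}
\Phi T_z^nf(\sigma^nz')=\frac{g_n(z')}{g_n(z)}\,\Phi f(z'),\qquad\frac{g_n(z')}{g_n(z)}\asymp1.
\end{equation}
Here $\sigma^nz'$ ranges over all of $Z(\sigma^nz)$. So the restriction of $\Phi T_z^nf$ to $Z(\sigma^nz)$ depends only on the restriction of $\Phi f$ to $Z(z)$.

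We claim that some $n$ has the following property: \emph{if $f\in V$, $\norm f_\theta\le1$ and $\Phi f(z)=0$, then there is an $f'\in V$ with $\norm{f'}_\theta\le\frac12$ and $\Phi f'=\Phi T_z^nf$ on $Z(\sigma^nz)$.}

Suppose not, and let $f_k,z^k$ be a counterexample for $n=2k$. The functions $F_k=T_{z^k}^kf_k$ are bounded in $\norm\cdot_\theta$. Along a subsequence they converge uniformly to some $F\in V$ with $\norm F_\theta<\infty$, and $Z(\sigma^kz^k)$ is a fixed set $Z'$. The $f_k$ lie in a compact subset of $V$, so the functions $\Phi f_k$ are equicontinuous. As $\Phi f_k(z^k)=0$, the supremum of $\abs{\Phi f_k}$ over $[z_0^k\cdots z_{k-1}^k]$ tends to $0$. By \eqref{inter}, $\Phi F=0$ on $Z'$. Now put
\[ f'=T_{\sigma^kz^k}^k(F_k-F). \]
Then $\Phi f'=\Phi T_{z^k}^{2k}f_k$ on $Z(\sigma^{2k}z^k)$, and $\norm{f'}_\theta\to0$ by \eqref{LY}. This contradiction proves the claim.

In the claim $\Phi f'(\sigma^nz)=0$, so it can be iterated. For every $q$, the function $\Phi T_z^{qn}f$ agrees on $Z(\sigma^{qn}z)$ with the image under $\Phi$ of a function of norm at most $2^{-q}$. By \eqref{inter} we conclude that
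\[ \abs{\Phi f}\le C2^{-q}\norm f_\theta\ \text{ on }[z_0\cdots z_{qn-1}]\quad\text{whenever }\Phi f(z)=0. \]
Taking $f=\Lw_b1-G_b(z)$ for $b\in\B$ shows that $G_b$ is H\"older. Finally $g(z)=G_{\rho(z_0)}(\sigma z)$.
\end{proof}

It remains to descend from $Z$ to $Y$, which we do by an argument of Liv\v{s}ic type.

\begin{lemma}\label{descent}
There is a H\"older function $H'$ on $Z$ such that $H-H'$ is constant on the fibers of $\rho$.
\end{lemma}
\begin{proof}
Let $\Rel=\{(z,z'):\rho z=\rho z'\}$, a one-step shift of finite type. On $\Rel$ put $U(z,z')=H(z)-H(z')$ and $D(z,z')=\log g(z)-\log g(z')$. By \eqref{cob}, $U=S_kD+U\circ\sigma^k$ for every $k$. By lemma \ref{gholder}, $\var_nD=O(\beta^n)$ for some $\beta<1$. We write $\approx$ for equality up to a uniform error $O(\beta^n)$.

Let $p,p'\in\Rel$ agree in $n>M$ places, with $M$ as in lemma \ref{closing}. There are $i<j<M$ with $p_i=p_j$. Put $c=p_i\cdots p_{j-1}$, so that $c^k\sigma^ip$ and $c^k\sigma^ip'$ lie in $\Rel$. The values of $U$ at these two points differ by $o(1)$ as $k\to\infty$, by uniform continuity. The values of $S_{k\abs c}D$ differ by $O(\beta^n)$, uniformly in $k$. Hence $U(\sigma^ip)\approx U(\sigma^ip')$, and so $U(p)\approx U(p')$.

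Suppose $\rho z$ and $\rho z'$ agree in $n+M$ places. By lemma \ref{closing} some pair in $\Rel$ agrees with $(z,z')$ in $n$ places. Choose one and let $U_n(z,z')$ be the value of $U$ there. Any other choice changes this by $O(\beta^n)$. Using lemma \ref{closing} for triples as well, we have
\[ U_n(z,z')+U_n(z',z'')\approx U_n(z,z''),\qquad U_{n+1}\approx U_n \]
wherever these are defined. Also $U_n\approx U$ on $\Rel$, and $U_n(z,z')\approx0$ if $z,z'$ agree in $n+M$ places.

For each word $w$ of $Y$ fix a point in $\rho^{-1}[w]$. Let $z^{(n)}$ be the point fixed for the first $n+M$ symbols of $\rho z$. Define $H_0=0$ and
\[ H_n(z)=H_{n-1}(z^{(n)})+U_n(z,z^{(n)}). \]
If $\rho z,\rho z'$ agree in $n+M$ places then $z^{(n)}=z'^{(n)}$, so $H_n(z)-H_n(z')\approx U_n(z,z')$. Consequently
\[ H_{n+1}(z)-H_n(z)\approx U_{n+1}(z,z^{(n+1)})-U_n(z,z^{(n+1)})\approx0. \]
So $H'=\lim H_n$ exists, and $H'(z)-H'(z')\approx U_n(z,z')$ wherever $U_n$ is defined. Thus $H'$ is H\"older and $H'(z)-H'(z')=U(z,z')$ on $\Rel$.
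\end{proof}

\begin{proof}
(of Theorem \ref{rigid}) By lemmas \ref{descent} and \ref{closing}, $H-H'=v\circ\rho$ with $v\in C(Y)$. By \eqref{cob},
\[ (\psi+v-v\circ\sigma)\circ\rho=\log g-H'+H'\circ\sigma. \]
The right side is H\"older, so $\psi+v-v\circ\sigma$ is H\"older by lemma \ref{closing}.
\end{proof}

\begin{remark}
Suppose $Y$ has finite type and $\varphi$ is H\"older. Then $\nu=\pi_*\mu_\varphi$ is a H\"older Gibbs state if and only if $\nu[uw]\asymp\nu[u]\nu[w]$ for admissible $uw$ and the $g$ function of $\nu$ has a continuous version $g$. Indeed these conditions give $g_n(y)\asymp\nu[y_0\cdots y_{n-1}]$ almost everywhere, hence everywhere, so theorem \ref{rigid} applies with $\psi=\log g$. The converse is standard.
\end{remark}

\section{Proof of Theorem \ref{main}}

If $Y$ is a single point then $\pi$ is fiber-wise mixing and the theorem is trivial. So we assume that it is not, and then $Y$ has infinitely many periodic orbits.

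\begin{notation}
For a periodic orbit $\Orb\subseteq\hat Y$ let $\Gamma(\Orb)$ be the graph with vertices $(a,e)\in\A\times\Orb$ such that $\pi(a)=e_0$, and an edge from $(a,e)$ to $(a',\sigma e)$ when $A_{aa'}=1$. Lifts of words and points of $\Orb$ trace paths in this graph. A \emph{component} is a maximal strongly connected subgraph containing a cycle. If a component has period $d$, its vertices have \emph{phases} in $\Z/d\Z$ which increase by one along each edge.
\end{notation}

An infinite path eventually stays in one component, and a path with both ends in a component stays in it. Suppose that $\Gamma(\Orb)$ has only one component. Then every lift $x$ of a point of $\Orb$ runs in it, and we call the phase of $(x_0,\pi x)$ the phase of $x$. Two lifts $x,x'$ of the same point of $\Orb$ have the following properties.
\begin{enumerate}
\item[(P1)] If $x\to_Nx'$ then $x$ and $x'$ have the same phase. The converse holds for all $N$ beyond a bound depending only on $\Orb$.
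\item[(P2)] For some $k$, the point $\sigma^kx'$ has the same image and phase as $x$.
\end{enumerate}
The first is the Perron--Frobenius theorem. For the second, let $k$ be the length of a path from $(x'_0,\pi x)$ to $(x_0,\pi x)$.

Sufficiency of (a) rests on the following factorization.

\begin{lemma}\label{factor}
Suppose (a) holds. Then $\pi=\rho\circ\pi'$ on $\hat X$, where $\pi'$ is a sliding block code onto a subshift $\hat Z$ and $\rho$ is a 1-block map, with the following properties.
\begin{enumerate}
\item There is an $N'$ such that if $\pi'x=\pi'x'$, then some point with this $\pi'$-image agrees with $x$ on $(-\infty,0]$ and with $x'$ on $[N',\infty)$.
\item Distinct points of $\hat Z$ with the same image under $\rho$ lie on the same periodic orbit, and only finitely many orbits occur in this way.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $N$ as in definition \ref{def}. Call a pair $(x,x')$ \emph{bad} if $\pi x=\pi x'$ and $x\not\to_Nx'$. By (a), the image of a bad pair is periodic. Suppose two bad pairs agree on $[0,N]$. Following one on the left and the other on the right gives a third bad pair. Periodic points that agree on a half line are equal, so all three have the same image. Hence the set $E$ of shifts of images of bad pairs is finite. For each orbit $\Orb\subseteq E$, condition (a) applied to lifts running in two components gives a path from the first to the second. So $\Gamma(\Orb)$ has only one component.

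Choose $r$ larger than the number of vertices of each of these graphs, and so large that distinct points of $E$ differ on $[-r,r]$. Suppose $\pi x$ agrees with some $e\in E$ on $[-r,r+N]$. The path traced by $x$ contains a cycle during $[-r,0]$ and another during $[N,N+r]$, so it lies in the component during $[0,N]$. Let $\Theta(x)$ be the phase of $(x_0,e)$ in this case, and a dummy symbol otherwise. Define $(\pi'x)_n=(\pi(x_n),\Theta(\sigma^nx))$, and let $\rho$ read the first coordinate.

If $\pi x=\pi x'\notin E$, then $\sigma^nx\to_N\sigma^nx'$ for all $n$, which forces $\Theta(\sigma^nx)=\Theta(\sigma^nx')$. So $\pi'x=\pi'x'$. If $\pi x=\pi x'\in E$, then $\pi'x=\pi'x'$ exactly when $x$ and $x'$ have the same phase. The first assertion now follows from (P1). The second follows from (P2) and the finiteness of $\rho^{-1}E$.
\end{proof}

For necessity we assume (d) in the next two lemmas, and test it on suitably chosen potentials. The idea of tuning the growth rates over a periodic orbit is taken from \cite{Hong}. For a locally constant $\varphi$, give a word $a$ of length $n$ the \emph{weight} $\exp\sup_{[a]}S_n\varphi$. Let $W_\varphi(w)$ be the total weight of the lifts of $w$, so that $W_\varphi(uw)\le W_\varphi(u)W_\varphi(w)$. By (d) and theorem \ref{rigid}, there is a H\"older function $\psi$ with
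\begin{equation}\label{W}
W_\varphi(y_0\cdots y_{n-1})\asymp e^{S_n\psi(y)}.
\end{equation}
We regard $\psi$ as a function on $\hat Y$.

For a component $K$, let $\lambda_K$ be its spectral radius and $X_K\subseteq X$ the set of points read along infinite paths in $K$. These sets are closed and pairwise disjoint. So, given finitely many components and numbers $t_K$, there is a locally constant $\varphi$ equal to $t_K-\log\lambda_K$ on each $X_K$. We say that $\varphi$ gives $K$ the \emph{rate} $t_K$. By the Perron--Frobenius theorem, the paths of length $n$ between two vertices of $K$ then have total weight either $0$ or $\asymp e^{nt_K}$.

A path in $\Gamma(\Orb)$ enters each component at most once and spends a bounded time outside the components. So if the largest rate in $\Gamma(\Orb)$ is $0$, then $W_\varphi$ has exponential growth rate $0$ along $\Orb$. By \eqref{W}, $\psi$ then has sum zero over $\Orb$, and $W_\varphi$ is bounded on the words of $\Orb$.

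Call $\xi\in\hat X$ an \emph{excursion} if $\pi\xi$ is not periodic but is eventually periodic in both directions. An excursion begins in one component and ends in one component. Any two components $K,K'$ are joined by an excursion from $K$ to $K'$, and its image can be chosen outside the orbit of the image of any given excursion. To see this, pass through a lift of a word of $Y$ that occurs neither in the given image nor in the two periodic orbits.

Fix excursions $\xi^1,\xi^2$ whose images $\eta^1,\eta^2$ lie on different orbits. The closure $\Omega$ of these two orbits contains in addition only finitely many periodic points, and each $\eta^j$ is isolated in $\Omega$. Fix $R$ so large that no other point of $\Omega$ agrees with $\eta^j$ on $[-R,R]$, and that $\xi^j$ runs in a single component on each of $(-\infty,-R]$ and $[R,\infty)$.

A \emph{circuit} is a point $y\in\hat Y$ with marked times $\cdots<s_i<s_{i+1}<\cdots$ of types $j_i\in\{1,2\}$, all repeating with some period $p$, such that
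\[ y_k=\eta^{j_i}_{k-s_i}\quad\text{for }s_{i-1}+R\le k\le s_{i+1}-R. \]
It has \emph{type $(j)$} if each period contains a single mark, of type $j$. It has \emph{type $(1,2)$} if each period contains one mark of each type. The \emph{gap} from $s_i$ to $s_{i+1}$ is \emph{passable} if $y_{[s_i+R,s_{i+1}-R]}$ has a lift from $\xi^{j_i}_R$ to $\xi^{j_{i+1}}_{-R}$.

\begin{lemma}\label{passable}
Assume (d). Suppose that each $\xi^j$ ends in the component in which it begins, or that each ends in the component in which the other begins. Then in every circuit of type $(1,2)$ with sufficiently long gaps, all gaps are passable.
\end{lemma}
\begin{proof}
Let $\varphi_0$ give rate $0$ to every component over the periodic orbits in $\Omega$. Put $c^j=\xi^j_{[-R,R]}$ and
\[ \varphi_t=\varphi_0+t(\chi_{[c^1]}+\chi_{[c^2]})\qquad(t>0), \]
and let $\psi_t$ correspond to $\varphi_t$ in \eqref{W}. Below, $C$ denotes constants independent of $t$ and of the gaps.

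The words $c^j$ do not occur over the periodic orbits in $\Omega$, so $\psi_t$ has sum zero over these orbits. Replacing $\psi_t$ by $q^{-1}S_q\psi_t$ for a common period $q$, we may assume that it vanishes on them. Then $\kappa_j(t)=\sum_{k\in\Z}\psi_t(\sigma^k\eta^j)$ converges. For a circuit $y$ of period $p$, \eqref{W} gives
\[ \Lambda_t(y):=\lim_{l\to\infty}\frac1l\log W_{\varphi_t}(y_0\cdots y_{lp-1})=S_p\psi_t(y). \]
Fix $t$ and let all gaps tend to infinity. Cut $y$ at the midpoints of the gaps and compare each piece with $\eta^{j_i}$. By H\"older continuity, $\Lambda_t(y)$ tends to $\kappa_j(t)$ for circuits of type $(j)$ and to $\kappa_1(t)+\kappa_2(t)$ for circuits of type $(1,2)$.

By hypothesis, the words $c^j$ can be joined cyclically by arbitrarily long paths inside components. This produces circuits either of both types $(1)$ and $(2)$, or of type $(1,2)$. Sum over the lifts of such a circuit that show $c^{j_i}$ at every mark and stay in these components in between. Each gap contributes a factor of at least $e^{-C}$, and each mark a factor of at least $e^{t-C}$. Therefore
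\[ \kappa_1(t)+\kappa_2(t)\ge2t-C. \]

Now let $y$ be a circuit of type $(1,2)$ with gaps longer than $4R$. Every window of length $2R+1$ in $y$ is a window of some $\eta^{j_i}$. By the choice of $R$, the word $c^j$ can occur in a lift of $y$ only when centered at a mark of type $j$. If some gap is not passable, a lift of $l$ periods therefore contains at most $l+O(1)$ occurrences of $c^1$ and $c^2$ in total. The value of $W_{\varphi_0}$ on $l$ periods is at most $C^l$, since $W_{\varphi_0}$ is submultiplicative and bounded on the periodic stretches. So $\Lambda_t(y)\le t+C$. If this happened for circuits with arbitrarily long gaps, we would have $\kappa_1(t)+\kappa_2(t)\le t+C$ for every $t$. This is impossible for large $t$.
\end{proof}

\begin{lemma}\label{phases}
Assume (d).
\begin{enumerate}
\item For every periodic orbit $\Orb$, the graph $\Gamma(\Orb)$ has only one component.
\item Two excursions with the same image are at vertices of equal phase at all times $n$ with $\abs n$ large.
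\end{enumerate}
\end{lemma}
\begin{proof}
1. Otherwise there are components $K_1,K_2$ with no path from $K_1$ to $K_2$. Choose excursions $\xi^j$ from $K_j$ to $K_j$ with images $\eta^j$ on different orbits.

We first show that $\eta^2$ also has a lift $\zeta$ from $K_1$ to $K_1$. Let $\varphi$ give $K_1$ the rate $0$ and all other components of $\Gamma(\Orb)$ the rate $-1$. The corresponding $\psi$ has sum zero over $\Orb$, so by \eqref{W} the numbers $W_\varphi(\eta^2_{[-n,n]})$ are bounded below. The lifts that avoid $K_1$ throughout $[R,n]$, or throughout $[-n,-R]$, have total weight tending to $0$. So some lift meets $K_1$ on both sides. Continuing it inside $K_1$ from two such visits gives $\zeta$.

Join long central segments of $\xi^1$ and $\zeta$ cyclically by paths in $K_1$. The images are circuits of type $(1,2)$ with arbitrarily long gaps. By lemma \ref{passable} these gaps are passable. This gives a path from $K_1$ to $K_2$, a contradiction.

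2. Let $\xi^1$ and $\zeta$ be excursions with the same image. By the first part they both run from some component $K$ to some component $K'$. Choose an excursion $\xi^2$ from $K'$ to $K$ with image on a different orbit. Take $R$ so large that $\zeta$ is also in these components outside $(-R,R)$. Joining $\zeta$ and $\xi^2$ cyclically inside $K'$ and $K$ gives circuits of type $(1,2)$ with arbitrarily long gaps. Over one gap there is a path from $\zeta_R$ to $\xi^2_{-R}$. By lemma \ref{passable} there is a path of the same length from $\xi^1_R$ to the same vertex. So $\zeta$ and $\xi^1$ have equal phases at time $R$, and hence at all later times. The other gap gives the same conclusion for times up to $-R$.
\end{proof}

We can now assemble the proof.

\begin{proof}
(of Theorem \ref{main}) Theorem \ref{rigid} shows that (b) implies (c), and (c) clearly implies (d).

\emph{(a) implies (b).} Let $\mu$ be a Gibbs state on $X$, and take $\pi',\rho$ from lemma \ref{factor}. Composing $\pi'$ with a power of $\sigma$ does not change the image of an invariant measure. After doing so and passing to a higher block presentation of $X$, we may regard $\pi'$ as a 1-block map onto the one-sided shift $Z$. It is fiber-wise mixing by lemma \ref{factor}. So $Z$ is a mixing shift of finite type, which we recode to be one-step. By theorem \ref{piraino}, $\mu'=\pi'_*\mu$ is a Gibbs state for some $\varphi'\in C(Z)$.

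Let $q$ be a common period of the exceptional orbits in lemma \ref{factor}, let $M$ be as in lemma \ref{closing}, and put $f=q^{-1}(S_q\varphi')\circ\sigma^M$. This is cohomologous to $\varphi'$, so $\mu'$ is a Gibbs state for $f$. If $z,z'\in Z$ have the same image, then $\sigma^Mz$ and $\sigma^Mz'$ extend to two-sided points with the same image. They are therefore equal or on the same exceptional orbit, and in either case $f(z)=f(z')$. By lemma \ref{closing}, $f=\psi\circ\rho$ with $\psi$ continuous and satisfying Bowen's condition.

Two $\rho$-lifts of a word with the same first and last symbols extend to points of $\hat Z$ that have the same image and differ in finitely many places. By lemma \ref{factor} these points are equal. So the number of lifts of a word is bounded, and for $w=y_0\cdots y_{n-1}$
\[ \pi_*\mu[w]=\sum_{\rho(\gamma)=w}\mu'[\gamma]\asymp e^{S_n\psi(y)-nP}. \]

\emph{(d) implies (a).} Put $N_0=\abs\A^22^{\abs\A}$. Suppose that $\pi x=\pi x'=y$ and $x\not\to_{N_0}x'$. We show that $y$ is periodic with period at most $N_0$.

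For $0\le k\le N_0$, let $Q_k$ be the set of last symbols of lifts of $y_0\cdots y_k$ that begin with $x_0$. Then $x_k\in Q_k$ and $x'_k\notin Q_k$. There are $0\le i<j\le N_0$ with $(x_i,x'_i,Q_i)=(x_j,x'_j,Q_j)$. Let $\alpha,\alpha'$ be the points of period $j-i$ that agree with $x,x'$ on $[i,j]$, and let $y^*$ be their common image. A path over $y^*$ that starts from $x_i$ at time $i$ lies in $Q_i$ at every time $i+l(j-i)$. So it is never at $x'_i$ at such a time. By lemma \ref{phases} and (P1), $\alpha$ and $\alpha'$ have different phases.

Suppose that $y_k\neq y^*_k$ for some $k<i$. Follow $x,x'$ on $[k,i]$ and $\alpha,\alpha'$ on $[i,\infty)$. By lemma \ref{closing}, we can continue to the left of $k$ so that the images are equal and eventually periodic. The common image agrees with $y^*$ on a half line but not at $k$, so it is not periodic. We have thus built two excursions with the same image and different final phases, contrary to lemma \ref{phases}. The case $k>j$ is symmetric. Hence $y=y^*$.

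There are finitely many orbits of period at most $N_0$, and each of their graphs has one component. So (P1) and (P2) give (a) for a sufficiently large $N\ge N_0$.

\emph{The last assertion.} A fiber-wise mixing map satisfies (a), and we have seen that its image has finite type. Conversely, suppose (a) holds with constant $N$ and $Y$ has finite type. Take $R$ larger than $2N+M$ and the memory of $Y$, where $M$ comes from lemma \ref{closing} applied to $\pi$. Let $\pi x=\pi x'=y$. Choose $x^-$ equal to $x$ on $[-R,\infty)$ and containing every word of $X$ in its left half. Choose $x^+$ equal to $x'$ on $(-\infty,R]$ and containing every word of $X$ in its right half. Some point of $\hat Y$ follows $\pi x^-$ on $(-\infty,R]$ and $\pi x^+$ on $[-R,\infty)$. Let $\zeta$ be a lift of it.

By lemma \ref{closing} we can alter $x^-$ and $\zeta$ to the right of $R-M$ so that they have the same image. This image contains every word of $Y$, so it is not periodic. By (a), $y_0\cdots y_N$ has a lift from $x_0$ to $\zeta_N$. In the same way, using $\zeta$ and $x^+$, the word $y_N\cdots y_{2N}$ has a lift from $\zeta_N$ to $x'_{2N}$. Hence $x\to_{2N}x'$, and $\pi$ is fiber-wise mixing.
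\end{proof}

We close with a comment on two-sided potentials. The equivalence of (a) and (c) also holds for H\"older potentials on $\hat X$ and $\hat Y$. A H\"older potential on $\hat X$ is cohomologous to one on $X$ \cite{Bowen75}, and the proof of necessity uses only \eqref{W} and the H\"older continuity of $\psi$. Theorem \ref{rigid}, however, is special to one-sided potentials. In example \ref{parry}, spreading the logarithm of the weight of each finite block of zeros evenly over that block gives a continuous function on $\hat Y$ for which $\nu$ satisfies the Gibbs inequality. We do not determine here which maps preserve this larger class of measures.

\end{document}
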